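\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\go}{G^{(0)}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Twisted groupoid $C^*$-algebras with bounded trace]{A short proof of the bounded-trace theorem for twisted groupoid $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a $\T$-groupoid over a second-countable, locally compact, Hausdorff, principal groupoid $G$ with Haar system $\lambda$. Clark and an Huef proved that $C^*(E;G,\lambda)$ has bounded trace exactly when $G$ is integrable, and is a Fell algebra exactly when $G$ is Cartan. We give short proofs of both theorems. They rest on one observation: if $a$ is any positive element of the $C^*$-algebra and $g$ has compact support, then $g^*ag$ is given by a continuous function vanishing at infinity, and its traces are the integrals of this function along orbits. The corresponding theorems for groupoids with continuously varying, abelian isotropy follow from a known isomorphism.
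\end{abstract}

\maketitle

\section{Introduction}

Let a locally compact group $H$ act freely on a locally compact space $X$. The traces of the irreducible representations of $C_0(X)\rtimes H$ measure how much time an orbit spends in a compact set. Thus the crossed product has continuous trace when the action is proper \cite{green}, is a Fell algebra when the action is Cartan \cite{aH1}, and has bounded trace when the action is integrable \cite{aH2}; in each case the converse holds too. These results were extended to principal groupoids in \cite{MW90}, \cite{C} and \cite{CaH08}, respectively. Muhly and Williams allowed a twist in the first of them \cite{MW92}, and this led to a theorem for groupoids with abelian isotropy \cite{MRW96}.

Clark and an Huef \cite{CaH} took the same two steps for bounded trace and for Fell's condition. Their central result, \cite[Theorem~4.3]{CaH}, says that a twisted groupoid $C^*$-algebra $C^*(E;G,\lambda)$ has bounded trace if and only if $G$ is integrable. For one direction they determine the spectrum, using a composition series and the local closedness of orbits. For the other they extract a sequence which converges $k$-times in the orbit space for every $k$, and use it in a delicate construction of an element of the Pedersen ideal with large traces. When there is no twist, the construction can be replaced by multiplicity theory: see \cite[Proposition~3.2]{HaH} and \cite[Theorem~2.6]{ASS}. That route still passes through $k$-times convergence.

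Here we prove the bounded-trace theorem (Theorem~\ref{thm-bt}) without any of these tools. Instead of constructing an element with large traces, we take an arbitrary bounded-trace element $a$ and compute the traces of $g^*ag$ for $g$ of compact support (Lemma~\ref{lem-key}). Integrability can be read off from the answer. The converse follows from the same lemma and a spectral-radius estimate. Beyond general $C^*$-algebra theory, we use only two basic facts about $C^*(E;G,\lambda)$: its norm is dominated by the $I$-norm, and its regular representations are irreducible. The lemma also gives the characterization of Fell algebras in \cite[Theorem~5.2]{CaH} (Theorem~\ref{thm-fell}). Finally, we recover \cite[Theorems~6.4 and~6.5]{CaH} on abelian isotropy (Theorem~\ref{thm-ab}). There the reduction to twists is that of \cite{MRW96,CaH}, and we quote the isomorphism it needs from \cite{IKRSW}. We neither use nor reprove the results on the spectrum and on liminality in \cite[\S3]{CaH}.

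Several ingredients have antecedents. For compactly supported positive elements, the trace formula is \cite[Proposition~4.1]{MW92}; the point here is that a version of it survives completion. The translated vectors $g_\alpha$ below appear in \cite[Proposition~3.2]{HaH}, which builds on \cite{AD}. Passing from an operator to a function in $C_0$ is familiar for \'etale groupoids \cite[Proposition~II.4.2]{Ren80}, and coefficients of regular representations are studied in general in \cite{Pat}. The spectral-radius estimate adapts Hulanicki's argument for groups of polynomial growth \cite{Hul}.

\section{Preliminaries}

Let $G$ be a second-countable, locally compact, Hausdorff groupoid with left Haar system $\{\lambda^u\}$, and let $\lambda_u$ be the image of $\lambda^u$ under inversion. We write $G_u=s^{-1}(u)$ and $G|_U=r^{-1}(U)\cap s^{-1}(U)$. For a Borel set $U\subseteq\go$, put
\[
m(U)=\sup_{u\in U}\lambda^u(s^{-1}(U))=\sup_{u\in\go}\lambda_u(r^{-1}(U)).
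\]
The two suprema agree because $\lambda_u(r^{-1}(U))$ depends only on the orbit of $u$, and is zero when that orbit misses $U$. The groupoid is \emph{integrable} if $m(N)<\infty$ for all compact $N$. The second formula shows that $m$ is monotone and subadditive, so $G$ is integrable as soon as every unit has an open neighbourhood $U$ with $m(U)<\infty$.

A set $U\subseteq\go$ is \emph{wandering} if $G|_U$ is relatively compact, and $G$ is \emph{Cartan} if every unit has a wandering neighbourhood. If $U$ is open and wandering, then $m(U)\leq\sup_u\lambda_u(\overline{G|_U})<\infty$. Hence Cartan groupoids are integrable.

\subsection{$\T$-groupoids and their $C^*$-algebras}
From now on $G$ is principal. A \emph{$\T$-groupoid over $G$} is a second-countable, locally compact, Hausdorff groupoid $E$ with a free continuous action of $\T$ such that $(t\alpha)(t'\beta)=(tt')(\alpha\beta)$ and $E/\T=G$. We identify $E^{(0)}$ with $\go$. Combining $\lambda_u$ with normalized Haar measure on $\T$ gives a right Haar system $\{\sigma_u\}$ on $E$, and the quotient map $j:E\to G$ carries $\sigma_u$ to $\lambda_u$.

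The functions $f\in C_c(E)$ with $f(t\gamma)=tf(\gamma)$ form a $*$-algebra $C_c(E;G)$ under
\[
f*h(\gamma)=\int f(\gamma\eta^{-1})h(\eta)\,d\sigma_{s(\gamma)}(\eta),
\qquad f^*(\gamma)=\overline{f(\gamma^{-1})}.
\]
Its completion in the universal norm for representations continuous in the inductive limit topology is
\[
A:=C^*(E;G,\lambda).
\]
For $E=\T\times G$ this is $C^*(G)$. The norm of $A$ is dominated by the $I$-norm (\cite[Th\'eor\`eme~4.1]{Ren87} and \cite[Proposition~II.1.7]{Ren80}), which for self-adjoint $f\in C_c(E;G)$ means that
\begin{equation}\label{eq-I}
\|f\|\leq\sup_{u}\int|f|\,d\sigma_u.
\end{equation}

Let $\cH_u$ be the space of $\T$-equivariant elements of $L^2(E_u,\sigma_u)$. The restrictions of functions in $C_c(E;G)$ are dense in $\cH_u$, and
\[
L^u(f)\xi(\gamma)=\int f(\gamma\eta^{-1})\xi(\eta)\,d\sigma_u(\eta)
\]
defines the \emph{regular representation} $L^u$ of $A$ on $\cH_u$. Since $G$ is principal, $L^u$ is irreducible, and its equivalence class depends only on the orbit of $u$ \cite[Lemma~3.2]{MW92}. We write $\|a\|_r=\sup_u\|L^u(a)\|$, and extend $L^u$ and $\|\cdot\|_r$ to the unitization $A+\C1$.

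\subsection{Traces and the spectrum}
We identify an irreducible representation of a $C^*$-algebra $A$ with its class in $\hat A$. An element $a\geq0$ is a \emph{bounded-trace element} if $\sup_{\pi\in\hat A}\tr\pi(a)<\infty$, and $A$ has \emph{bounded trace} if such elements span a dense subspace. We call $A$ a \emph{Fell algebra} if for each $\pi\in\hat A$ there is $p\geq0$ in $A$ such that $\rho(p)$ is a rank-one projection for all $\rho$ near $\pi$.

For $a\geq0$, the functions $\pi\mapsto\|\pi(a)\|$ and $\pi\mapsto\tr\pi(a)$ are lower semicontinuous on $\hat A$ \cite[3.3.2 and 3.5.9]{Dix}. We also use the following standard facts from \cite[\S\S2.11 and 4.1]{Dix}. The restriction of an irreducible representation to an ideal is either zero or nondegenerate. A nonzero irreducible $C^*$-algebra of compact operators on $\cH$ is all of $K(\cH)$, and $K(\cH)$ has only one irreducible representation.

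\section{A trace formula for the regular representations}

For $g\in C_c(E;G)$ and $\alpha\in E$, define $g_\alpha\in\cH_{s(\alpha)}$ by
\[
g_\alpha(\eta)=g(\eta\alpha^{-1}).
\]
If $u$ is a unit, then $g_u$ is the restriction of $g$ to $E_u$. Right invariance gives $\|g_\alpha\|=\|g_{r(\alpha)}\|$, so all these vectors have norm at most $\|g\|_2:=\sup_u\|g_u\|<\infty$.

\begin{lemma}\label{lem-key}
Let $g\in C_c(E;G)$ and $a\in A+\C1$.
\begin{enumerate}
\item There is a function $k\in C_0(E)$ such that
\begin{equation}\label{eq-k}
k(\alpha\beta^{-1})=(L^u(a)g_\beta\mid g_\alpha)\qquad(u\in\go,\ \alpha,\beta\in E_u).
\end{equation}
It satisfies $\|k\|_\infty\leq\|g\|_2^2\|a\|_r$, and $k=g^**a*g$ if $a\in C_c(E;G)$.
\item If $a\geq0$, then $k|_{\go}$ is nonnegative and vanishes off $s(\supp g)$, and for every $u\in\go$,
\begin{equation}\label{eq-trace}
\tr L^u(g^*ag)=\int_G k(r(x))\,d\lambda_u(x)\in[0,\infty].
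\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $f,h\in C_c(E;G)$ and $\alpha,\beta\in E_u$, right invariance gives
\[
f*h(\alpha\beta^{-1})=\int f(\alpha\eta^{-1})h(\eta\beta^{-1})\,d\sigma_u(\eta).
\]
This says both that $L^u(f)h_\beta=(f*h)_\beta$ and, taking $f=g^*$, that $(h_\beta\mid g_\alpha)=g^**h(\alpha\beta^{-1})$. So if $a\in C_c(E;G)+\C1$, then $k=g^**a*g$ belongs to $C_c(E)$ and satisfies \eqref{eq-k}. Taking $\beta=s(\alpha)$ in \eqref{eq-k} gives $\|k\|_\infty\leq\|g\|_2^2\|a\|_r$. Hence the linear map $a\mapsto k$ extends continuously to a map $A+\C1\to C_0(E)$, and \eqref{eq-k} and the bound persist in the limit.

(2) The first assertion holds because $k(u)=(L^u(a)g_u\mid g_u)$. Let $T=L^u(a)^{1/2}$ and let $\{e_i\}$ be an orthonormal basis of $\cH_u$. By the definition of $L^u$ we have $L^u(g^*)\xi(\alpha)=(\xi\mid g_\alpha)$. An operator and its adjoint have the same Hilbert--Schmidt norm, so
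\begin{align*}
\tr L^u(g^*ag)&=\sum_i\|L^u(g^*)Te_i\|^2
=\int\sum_i|(e_i\mid Tg_\alpha)|^2\,d\sigma_u(\alpha)\\
&=\int\|Tg_\alpha\|^2\,d\sigma_u(\alpha).
\end{align*}
By \eqref{eq-k}, $\|Tg_\alpha\|^2=k(\alpha\alpha^{-1})=k(r(\alpha))$.
\end{proof}

\section{The twisted groupoid $C^*$-algebras of integrable groupoids}

To show that $A$ has bounded trace we must control every irreducible representation. We do not need to identify them: by lower semicontinuity, it is enough that the regular ones are dense.

\begin{prop}\label{prop-int}
Let $E$ be a $\T$-groupoid over an integrable, principal groupoid $G$, and let $A=C^*(E;G,\lambda)$. Then $\{L^u:u\in\go\}$ is dense in $\hat A$, and $g^*g$ is a bounded-trace element for every $g\in C_c(E;G)$. In particular, $A$ has bounded trace.
\end{prop}

\begin{proof}
Let $f\in C_c(E;G)$ be self-adjoint and let $N=r(\supp f)$. The convolution powers of $f$ are self-adjoint and vanish off $r^{-1}(N)$. So \eqref{eq-I} and Lemma~\ref{lem-key}(1), with $g=f$ and $a=f^n$, give
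\[
\|f\|^{n+2}=\|f^{n+2}\|\leq m(N)\,\|f^{n+2}\|_\infty\leq m(N)\,\|f\|_2^2\,\|f\|_r^n .
\]
Taking $n$th roots and letting $n\to\infty$, we get $\|f\|\leq\|f\|_r$. By the $C^*$-identity and continuity, $\|\cdot\|=\|\cdot\|_r$ on $A$. Thus $\bigcap_u\ker L^u=0$, which means that the $L^u$ are dense in $\hat A$.

For $g\in C_c(E;G)$, Lemma~\ref{lem-key} with $a=1$ gives
\[
\tr L^u(g^*g)\leq\|g\|_2^2\;m(s(\supp g))\qquad(u\in\go).
\]
By density and lower semicontinuity, the same bound holds for all $\pi\in\hat A$. By polarization, the span of the elements $g^*g$ contains every product of two elements of $C_c(E;G)$, and so it is dense in $A$.
\end{proof}

In \cite{CaH} the converse is proved by contraposition, following the strategy of \cite[Theorem~4.3]{MW92}, and it accounts for most of the work. With \eqref{eq-trace} available for every positive $a$, it reduces to Markov's inequality.

\begin{thm}[Clark--an Huef]\label{thm-bt}
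Let $G$ be a second-countable, locally compact, Hausdorff, principal groupoid with Haar system $\lambda$, and let $E$ be a $\T$-groupoid over $G$. Then these conditions are equivalent:
\begin{enumerate}
\item $C^*(E;G,\lambda)$ has bounded trace;
\item $G$ is integrable;
\item $C^*(G)$ has bounded trace.
\end{enumerate}
\end{thm}

\begin{proof}
Condition (3) is condition (1) for $E=\T\times G$, and (2) implies (1) by Proposition~\ref{prop-int}. So it remains to prove that (1) implies (2).

Fix $z\in\go$. Since $L^z\neq0$, there is a bounded-trace element $a$ with $L^z(a)\neq0$. The vectors $g_z$ are dense in $\cH_z$, so we can choose $g\in C_c(E;G)$ with $(L^z(a)g_z\mid g_z)>1$. Let $k$ be the function of Lemma~\ref{lem-key}. Then $U=\{v\in\go:k(v)>1\}$ is an open neighbourhood of $z$, and for every $u\in\go$,
\[
\lambda_u(r^{-1}(U))\leq\int_G k(r(x))\,d\lambda_u(x)=\tr L^u(g^*ag)\leq\|g\|^2\sup_{\pi\in\hat A}\tr\pi(a).
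\]
Hence $m(U)<\infty$, and $G$ is integrable.
\end{proof}

\section{The twisted groupoid $C^*$-algebras of Cartan groupoids}

The proof of \cite[Theorem~5.2]{CaH} applies the continuous-trace theorem of Muhly and Williams to suitable ideals. Lemma~\ref{lem-key} allows a direct argument.

\begin{thm}[Clark--an Huef]\label{thm-fell}
Let $G$ be a second-countable, locally compact, Hausdorff, principal groupoid with Haar system $\lambda$, and let $E$ be a $\T$-groupoid over $G$. Then these conditions are equivalent:
\begin{enumerate}
\item $C^*(E;G,\lambda)$ is a Fell algebra;
\item $G$ is Cartan;
\item $C^*(G)$ is a Fell algebra.
\end{enumerate}
\end{thm}

\begin{proof}
Again (3) is a special case of (1).

Suppose that $A$ is a Fell algebra and fix $z\in\go$. There are $p\geq0$ and an ideal $J$ with $L^z(J)\neq0$ such that $\rho(p)$ is a rank-one projection whenever $\rho(J)\neq0$. Choose $c\in J$ with $L^z(cp)\neq0$, and put $a=cp^2c^*$. Then $L^z(a)\neq0$, and every $L^u(a)$ is positive of rank at most one. Choose $g$, $k$ and $U$ as in the proof of Theorem~\ref{thm-bt}. For $\gamma\in E$ with $s(\gamma)=u$, the rank condition and \eqref{eq-k} give
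\[
|k(\gamma)|^2=|(L^u(a)g_u\mid g_\gamma)|^2
=(L^u(a)g_u\mid g_u)\,(L^u(a)g_\gamma\mid g_\gamma)=k(s(\gamma))\,k(r(\gamma)).
\]
So $E|_U$ lies in $\{\gamma:|k(\gamma)|\geq1\}$, which is compact because $k\in C_0(E)$. Thus $G|_U=j(E|_U)$ is relatively compact, and $G$ is Cartan.

Conversely, suppose that $G$ is Cartan. Then Proposition~\ref{prop-int} applies. It shows that $L^u(C_c(E;G))$ consists of Hilbert--Schmidt operators, so $L^u(A)=K(\cH_u)$ for all $u$. Fix $\pi\in\hat A$. Using a partition of unity on $\go$, choose $g\in C_c(E;G)$ such that $\pi(g)\neq0$ and the compact set $N=s(\supp g)$ is wandering. Put
\[
O=\{\rho\in\hat A:\rho(g)\neq0\},\qquad \tau_a(u)=\tr L^u(g^*ag)\quad(a\geq0).
\]
On the closed set $s^{-1}(N)$, the integrand in \eqref{eq-trace} is continuous and vanishes off the compact set $G|_N$, so it extends to an element of $C_c(G)$. By continuity of the Haar system, $\tau_a$ is finite and continuous on $N$.

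We claim that
\begin{equation}\label{eq-claim}
\text{if $u_i\to z$ in $N$ and $L^{u_i}\to\rho\in O$, then $\rho=L^z$.}
\end{equation}
Indeed, for $a\in\ker L^z$, lower semicontinuity gives
\[
\tr\rho(g^*a^*ag)\leq\lim_i\tau_{a^*a}(u_i)=\tau_{a^*a}(z)=0.
\]
Thus $\rho(\ker L^z)$ annihilates the nonzero range of $\rho(g)$, and so $\rho(\ker L^z)=0$. Hence $\rho$ factors through $L^z(A)=K(\cH_z)$, and the claim follows.

If $L^u\in O$, then the orbit of $u$ meets $N$, by \eqref{eq-trace} with $a=1$. Since $O$ is open and the regular representations are dense, each $\rho\in O$ is therefore a limit of a net $L^{u_i}$ with $u_i\in N$. By compactness of $N$ and \eqref{eq-claim}, $O\subseteq\{L^u:u\in N\}$.

In particular $\pi(A)=K(\cH_\pi)$, so we can choose $a\geq0$ in $A$ such that, with $b=g^*ag$, the operator $\pi(b)$ is a rank-one projection. The function $\rho\mapsto\tr\rho(b)$ is continuous at $\pi$. To see this, let $L^{u_i}\to\pi$ with $u_i\in N$. Every subnet has a further subnet along which $u_i$ converges to some $z\in N$. Then $L^z=\pi$ by \eqref{eq-claim}, and $\tr L^{u_i}(b)=\tau_a(u_i)\to\tau_a(z)=1$.

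We finish as in \cite[4.4.2]{Dix}. For $\rho$ near $\pi$ we have $\tr\rho(b)<5/4$ and $\|\rho(b)\|>3/4$. So $\rho(b)$ has one simple eigenvalue greater than $3/4$, and the rest of its spectrum lies in $[0,1/2)$. Let $q\geq0$ be continuous, equal to $0$ on $[0,1/2]$ and equal to $1$ on $[3/4,\infty)$. Then $\rho(q(b))$ is a rank-one projection for all $\rho$ near $\pi$.
\end{proof}

\section{An application to groupoids with abelian isotropy}

Let $\cG$ be a second-countable, locally compact, Hausdorff groupoid with Haar system $\lambda$, whose isotropy groups $\cA_u$ are abelian and vary continuously. We recall some facts from \cite[\S\S3--4]{MRW96}. The isotropy groupoid $\cA$ has a Haar system, and $\cR=\cG/\cA$ is a second-countable, locally compact, Hausdorff, principal groupoid with an induced Haar system $\mu$. The spectrum of the commutative algebra $C^*(\cA)$ is $\hat\cA=\{(\chi,u):\chi\in\hat\cA_u\}$. The projection $p:\hat\cA\to\cG^{(0)}$ is continuous, and so is its section $\iota(u)=(1,u)$. Conjugation gives a right action of $\cR$ on $\hat\cA$, for which $\iota(r(x))\cdot x=\iota(s(x))$. The transformation groupoid
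\[
S=\hat\cA\rtimes\cR=\{(y,x)\in\hat\cA\times\cR:p(y)=r(x)\}
\]
has $r(y,x)=y$ and $s(y,x)=y\cdot x$. It is principal, with Haar system $\nu^y=\delta_y\times\mu^{p(y)}$.

By the isomorphism theorem of Ionescu, Kumjian, Renault, Sims and Williams \cite[\S3]{IKRSW}, there is a $\T$-groupoid $\cD$ over $S$ such that
\begin{equation}\label{eq-iso}
C^*(\cG,\lambda)\cong C^*(\cD;S,\nu).
\end{equation}
This extends \cite[Proposition~4.5]{MRW96}, and requires no hypothesis on the orbit space.

\begin{thm}[Clark--an Huef]\label{thm-ab}
Let $\cG$ and $\cR$ be as above. Then these conditions are equivalent:
\begin{enumerate}
\item $C^*(\cG,\lambda)$ has bounded trace (respectively, is a Fell algebra);
\item $\cR$ is integrable (respectively, Cartan);
\item $C^*(\cR)$ has bounded trace (respectively, is a Fell algebra).
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{eq-iso} and Theorems~\ref{thm-bt} and~\ref{thm-fell}, it suffices to check that $S$ is integrable, or Cartan, exactly when $\cR$ is (compare \cite[Lemma~6.2]{CaH}).

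Both properties pass to restrictions to closed invariant sets of units. The set $\iota(\cG^{(0)})$ is closed and invariant, and $x\mapsto(\iota(r(x)),x)$ identifies $\cR$, together with its Haar system, with the restriction of $S$ to this set. So both properties pass from $S$ to $\cR$.

In the other direction, let $N\subseteq\hat\cA$ be compact. Then
\[
\nu^y(s^{-1}(N))\leq\mu^{p(y)}\big(s^{-1}(p(N))\big)
\quad\text{and}\quad
S|_N\subseteq N\times\cR|_{p(N)}.
\]
The inequality shows that $S$ is integrable if $\cR$ is. If $\cR$ is Cartan, then each $y\in\hat\cA$ has a compact neighbourhood $N$ with $p(N)$ wandering, and the inclusion shows that $N$ is wandering.
\end{proof}

\end{document}
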